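\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Sharp polynomial tests for joint subnormality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bT$ be a commuting $n$-tuple of operators such that $p(\bT)$ is $k$-hyponormal for every polynomial $p$ of degree at most $d$. We show that this forces $\bT$ to be subnormal precisely when $d=\infty$, or $k=\infty$ and $d\geq n$. Thus the optimal degree in Franks' theorem is $n$, so that for pairs $5$ can be lowered to $2$. Also, every polynomially hyponormal operator is subnormal, contrary to a published theorem of Curto and Putinar. Sharpness is shown by an explicit family of $n$-variable weighted shifts.
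\end{abstract}
\maketitle

\section{Notation and Preliminaries}

When do commuting subnormal operators have commuting normal extensions? This is the Lifting Problem for Commuting Subnormals. Franks \cite{Fra} proved that a commuting tuple $\bT$ has such extensions if every polynomial in $\bT$ is subnormal, and that for pairs the polynomials of degree at most $5$ suffice. Curto, Lee and Yoon \cite{CLY} deduced that a pair is subnormal if it is $k$-hyponormal for all $k$, and showed by examples that no single $k$ will do. Later, Lee, Lee and Yoon \cite{LLY} answered a question of Lubin by finding a nonsubnormal commuting pair with $T_1$, $T_2$ and $T_1+T_2$ subnormal. In this paper we determine, for every $n$, which bounds on the degree of $p$ and on the order of hyponormality of $p(\bT)$ still give a test for subnormality.

Throughout, $\cH$ is a complex Hilbert space, and $\bT=(T_1,\dots,T_n)$ is a commuting tuple in $\mathcal B(\cH)$. We call $\bT$ \textit{subnormal} if it extends to a commuting tuple of normal operators on a larger space. An operator $A$ is \textit{hyponormal} if $[A^*,A]:=A^*A-AA^*\geq0$, and \textit{paranormal} if $\|Ah\|^2\leq\|A^2h\|\,\|h\|$ for all $h$. Subnormal operators are hyponormal, hyponormal operators are paranormal, and the last two classes are norm closed.

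Following \cite{CLY}, $\bT$ is \textit{$k$-hyponormal} if $([\bT^{*\beta},\bT^\alpha])_{1\leq|\alpha|,|\beta|\leq k}\geq0$, where $\alpha,\beta\in\Z_+^n$ index rows and columns, respectively. This matrix is the Schur complement of the entry $I$ in $(\bT^{*\beta}\bT^\alpha)_{0\leq|\alpha|,|\beta|\leq k}$. So $k$-hyponormality amounts to
\begin{equation}\label{khyp}
\sum_{|\alpha|,|\beta|\leq k}\langle \bT^\alpha h_\beta,\bT^\beta h_\alpha\rangle\geq0\qquad(\text{all }h_\alpha\in\cH).
\end{equation}
If $\bT$ is $dk$-hyponormal and $\deg p\leq d$, then $p(\bT)$ is $k$-hyponormal: write $p^j=\sum_\beta c_{j\beta}z^\beta$ and take $h_\beta=\sum_{j=0}^k\overline{c_{j\beta}}\,g_j$ in \eqref{khyp}. In accordance with the Bram--Halmos criterion, \textit{$\infty$-hyponormal} will mean subnormal.

We shall use Agler's hereditary calculus \cite{Agl}. Let $\cE$ be the space of entire functions on $\C^n\times\C^n$. For $\Phi(z,w)=\sum c_{\alpha\beta}z^\alpha w^\beta\in\cE$ put
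\[
\Phi(\bT):=\sum c_{\alpha\beta}\bT^{*\beta}\bT^\alpha .
\]
With $R:=1+2\max_i\|T_i\|$, Cauchy's estimates give
\begin{equation}\label{cont}
\|\Phi(\bT)\|\leq4^n\max\{|\Phi(z,w)|:|z_i|,|w_i|\leq R\text{ for all }i\}.
\end{equation}
If $\Phi(z,w)=f(z)\overline{g(\bar w)}$ with $f,g$ entire, then $\Phi(\bT)=g(\bT)^*f(\bT)$. For $\lambda>0$ and $a\in\C^n$ we let
\[
\Phi_{\lambda,a}(z,w):=\Phi(\lambda(z-a),\lambda(w-\bar a)).
\]
Then $\Phi_{\lambda,a}(\bT)=\Phi(\lambda(\bT-a))$; this is clear for monomials, and follows in general from \eqref{cont}. Recall also that a function in $\cE$ is determined by its values on the \textit{diagonal} $\{w=\bar z\}$.

The criterion below is due to Agler \cite{Agl} for $n=1$ and to Athavale \cite{Ath} in general. A commuting tuple of contractions $\bT$ is subnormal if and only if
\begin{equation}\label{AA}
B_\gamma(\bT)\geq0\quad(\text{all }\gamma\in\Z_+^n),\qquad\text{where }B_\gamma(z,w):=\prod_{i=1}^n(1-z_iw_i)^{\gamma_i}.
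\end{equation}

Finally, $dV$ and $dA$ denote Lebesgue measure on $\C^n$ and on $\C$, and $\Delta_R:=\{z\in\C^n:\max_i|z_i|\leq R\}$.

\section{Main Results}

\begin{definition}
Let $d,k\in\{1,2,\dots\}\cup\{\infty\}$. A commuting tuple $\bT$ has \textit{property} $H(d,k)$ if $p(\bT)$ is $k$-hyponormal for every $p\in\C[z_1,\dots,z_n]$ with $\deg p\leq d$.
\end{definition}

Subnormal tuples have all of these properties, and it is natural to ask for the converse.

\begin{problem}\label{prob}
For which $(d,k)$ is every commuting $n$-tuple with property $H(d,k)$ subnormal?
\end{problem}

The proof of the multivariable Bram--Halmos criterion \cite[Theorem 2.3]{CLY} passes through $H(\infty,\infty)$. For pairs, the best positive answer that we know of is Franks' $H(5,\infty)$ (see also the account in \cite{LLY}), while \cite[Theorem 2.5]{CLY} rules out the case where $d$ and $k$ are both finite. Our main theorem solves Problem \ref{prob}.

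\begin{theorem}\label{main}
Let $n\geq1$. Property $H(d,k)$ implies subnormality for all commuting $n$-tuples if and only if
\[
d=\infty,\qquad\text{or}\qquad k=\infty\ \text{ and }\ d\geq n.
\]
\end{theorem}

The positive half holds in the following stronger form. Its proof does not use \cite{Fra}.

\begin{theorem}\label{equiv}
For a commuting $n$-tuple $\bT$, the following are equivalent.\newline
(i) $\bT$ is subnormal.\newline
(ii) $p(\bT)$ is hyponormal for every polynomial $p$.\newline
(iii) $p(\bT)$ is paranormal for every polynomial $p$.\newline
(iv) $(T_1-a_1)(T_2-a_2)\cdots(T_n-a_n)$ is subnormal for every $a\in\C^n$.
\end{theorem}

The negative half comes from one family of weighted shifts, constructed in Section \ref{appl}. For $0\leq c\leq\frac13$ let
\[
m_j:=\frac{n}{j+1}\Big[\Big(1+\frac1n\Big)^{j+1}-1\Big]-c\qquad(j\geq0).
\]
Let $\{e_\alpha\}$ be the standard basis of $\ell^2(\Z_+^n)$, let $\varepsilon_i\in\Z_+^n$ be the $i$-th unit vector, and define $\bT_c=(T_1,\dots,T_n)$ by
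\begin{equation}\label{weights}
T_ie_\alpha:=\sqrt{\frac{\alpha_i+1}{|\alpha|+n}\cdot\frac{m_{|\alpha|+1}}{m_{|\alpha|}}}\;e_{\alpha+\varepsilon_i}.
\end{equation}

\begin{theorem}\label{example}
Let $n\geq1$ and $0\leq c\leq\frac13$. Then $\bT_c$ is a commuting tuple of bounded operators, and\newline
(i) $q(\bT_c)$ is subnormal for every polynomial $q$ with $\deg q\leq n-1$;\newline
(ii) $\bT_c$ is $k$-hyponormal $\Leftrightarrow$ $c\leq\frac1{(k+1)^2}$ \ $(1\leq k<\infty)$;\newline
(iii) $\bT_c$ is subnormal $\Leftrightarrow$ $c=0$.
\end{theorem}

\begin{remark}\label{conflict}
(i) For $n=1$, Theorem \ref{equiv} says that \textit{every polynomially hyponormal operator is subnormal}. This contradicts the main theorem of Curto and Putinar \cite{CuPu1}, \cite{CuPu2}, which asserts that a counterexample exists. Their argument is a separation of convex cones, and to our knowledge no explicit counterexample has ever been given (cf.\ \cite{CuLe}). We have not located the step of that argument which fails; our claim rests on the proof in Section \ref{proofs}. Because of the conflict, we give a second derivation in Remark \ref{PW} and check a concrete case by hand in Remark \ref{bergman}. The equivalence (i)$\Leftrightarrow$(iv) and Theorem \ref{example}, which together identify the optimal degree in Franks' theorem, do not depend on this part of the paper.

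(ii) For $\frac1{(k+2)^2}<c\leq\frac1{(k+1)^2}$, the tuple $\bT_c$ is $k$-hyponormal and not $(k+1)$-hyponormal. When $n=2$, all linear combinations of $T_1$ and $T_2$ are subnormal as well. So a single family displays both the gaps found in \cite{CLY} and the phenomenon found in \cite{LLY}.
\end{remark}

\section{Proof of Theorem \ref{equiv}}\label{proofs}

Both nontrivial implications follow from one principle. If a function $K$ is nonnegative at all translates and dilates of $\bT$, and its dilates form an approximate identity on the diagonal, then $\bT$ is subnormal.

\begin{lemma}\label{conc}
Let $K\in\cE$ and $\kappa(z):=K(z,\bar z)$. Assume that\newline
(a) $|K(z,w)|\leq C\exp\big(C(|z|+|w|)^\rho\big)$ for some $C,\rho>0$;\newline
(b) $\kappa\geq0$ and $\kappa\not\equiv0$;\newline
(c) $M(R):=\int_{\Delta_R}\kappa\,dV$ satisfies $M(2R)/M(R)\to1$ as $R\to\infty$.\newline
If $K(\lambda(\bT-a))\geq0$ for all $\lambda>0$ and $a\in\C^n$, then $\bT$ is subnormal.
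\end{lemma}

\begin{proof}
\textit{Step 1.} For large $\lambda$ put $d\mu_\lambda(b):=\lambda^{2n}M(\lambda)^{-1}\kappa(\lambda b)\,dV(b)$. Since $M$ is nondecreasing, (c) gives
\begin{equation}\label{mass}
\mu_\lambda(\Delta_R)=\frac{M(\lambda R)}{M(\lambda)}\longrightarrow1\qquad(\lambda\to\infty)
\end{equation}
for each $R>0$. It also gives $\mu_\lambda(\Delta_{2^j})\leq2^j$ for all $j\geq0$, once $\lambda$ is large. We claim that if $F:\C^n\to\mathcal B(\cH)$ is norm continuous and $\|F(b)\|\leq Ce^{-|b|^2}$, then
\begin{equation}\label{approx}
\int F\,d\mu_\lambda\longrightarrow F(0)\qquad(\lambda\to\infty).
\end{equation}
Indeed, fix $0<\delta<1$ and $J\geq1$. By \eqref{mass}, the integral over $\Delta_\delta$ differs from $F(0)$ by at most $\max_{\Delta_\delta}\|F-F(0)\|+o(1)$, and the integral over $\Delta_{2^J}\setminus\Delta_\delta$ is $o(1)$. The rest has norm at most $C\sum_{j\geq J}2^{j+1}e^{-4^j}$. Letting $\lambda\to\infty$, and then $\delta\to0$ and $J\to\infty$, we get \eqref{approx}.

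\textit{Step 2.} Let $P(z,w)$ be a polynomial that is nonnegative on the diagonal. We show that $P(\bT)\geq0$. Fix $\epsilon>0$ and an integer $s$ with $2s>\max\{\rho,2\}$, and let
\[
G(z,w):=P(z,w)\exp\big(-\epsilon(z\cdot w)^s\big),\qquad z\cdot w:=\sum_iz_iw_i .
\]
For $(z,w)$ in a compact set we have $(z-b)\cdot(w-\bar b)=|b|^2+O(1+|b|)$, and hence
\begin{equation}\label{decay}
|G_{1,b}(z,w)|\leq C'\exp\big(-\tfrac\epsilon2|b|^{2s}\big)\qquad(b\in\C^n),
\end{equation}
with $C'$ depending on the compact set but not on $b$. For fixed $\lambda>0$ consider
\begin{align*}
U(z,w)&:=\int_{\C^n}K_{\lambda,a}(z,w)\,G(a,\bar a)\,dV(a),\\
W(z,w)&:=\int_{\C^n}G_{1,b}(z,w)\,\kappa(\lambda b)\,dV(b).
\end{align*}
By (a), \eqref{decay} and $2s>\rho$, both integrands are dominated by an integrable function, uniformly for $(z,w)$ in any compact set. So $U,W\in\cE$. When $w=\bar z$, the substitution $b=z-a$ turns the first integral into the second. Therefore $U=W$ on all of $\C^n\times\C^n$. By \eqref{cont} we may apply the hereditary calculus under the integral signs, and we obtain
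\[
\int G_{1,b}(\bT)\,\kappa(\lambda b)\,dV(b)=\int K(\lambda(\bT-a))\,G(a,\bar a)\,dV(a).
\]
The right side is a positive operator, because $G(a,\bar a)\geq0$. Thus $\int G_{1,b}(\bT)\,d\mu_\lambda(b)\geq0$. By \eqref{cont} and \eqref{decay}, we may apply \eqref{approx} to $F(b):=G_{1,b}(\bT)$, so $G(\bT)\geq0$. As $\epsilon\to0$, $G\to P$ uniformly on compact sets, and \eqref{cont} gives $P(\bT)\geq0$.

\textit{Step 3.} The conclusion of Step 2 passes to positive multiples of $\bT$, so we may assume that $\|T_i\|<1$ for all $i$. Let $\gamma\in\Z_+^n$ and $j\geq|\gamma|$. The polynomial $B_\gamma+\sum_i(z_iw_i)^j$ is nonnegative on the diagonal. This is clear for $z\in\Delta_1$, and otherwise
\[
|B_\gamma(z,\bar z)|\leq\max_i|z_i|^{2|\gamma|}\leq\sum_i|z_i|^{2j}.
\]
Hence $B_\gamma(\bT)+\sum_iT_i^{*j}T_i^j\geq0$. Letting $j\to\infty$ we obtain \eqref{AA}.
\end{proof}

\begin{proposition}\label{product}
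If $(T_1-a_1)\cdots(T_n-a_n)$ is subnormal for every $a\in\C^n$, then $\bT$ is subnormal.
\end{proposition}

\begin{proof}
Let $K(z,w):=\exp(-z_1\cdots z_nw_1\cdots w_n)$. Conditions (a) and (b) of Lemma \ref{conc} are clear. The image of Lebesgue measure on $[0,1]^n$ under $t\mapsto t_1\cdots t_n$ is $\frac1{(n-1)!}(\log\frac1s)^{n-1}ds$. Therefore
\[
M(R)=\pi^n\int_{[0,R^2]^n}e^{-t_1\cdots t_n}dt=\frac{\pi^n}{(n-1)!}\int_0^{R^{2n}}e^{-s}\Big(\log\frac{R^{2n}}s\Big)^{n-1}ds .
\]
By dominated convergence, $M(R)\sim\frac{\pi^n}{(n-1)!}(2n\log R)^{n-1}$, so (c) holds. Let $X:=\prod_i(T_i-a_i)$, and let $N$ be a normal extension of $X$. Then
\[
K(\lambda(\bT-a))=\sum_{j\geq0}\frac{(-\lambda^{2n})^j}{j!}X^{*j}X^j=P_{\cH}\exp(-\lambda^{2n}N^*N)\big|_{\cH}\geq0,
\]
and Lemma \ref{conc} applies.
\end{proof}

We turn to a single operator. As in \cite{McPa}, polynomial hyponormality can be expressed as positivity of the hereditary calculus on the functions $|f+\bar pg|^2$ with $f,g,p$ analytic. The new point is that a nonzero function of this form can tend to $0$ at infinity. Let
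\begin{equation}\label{defK}
E(z):=\int_0^ze^{t^2}dt,\qquad K(z,w):=e^{-z^2}e^{-w^2}\big(E(z)+E(w)\big)^2\qquad(z,w\in\C).
\end{equation}

\begin{lemma}\label{erf}
For $K$ as in \eqref{defK}, we have $0\leq\kappa(z)\leq8/|z|^2$ and $\kappa(1)>0$. Moreover, $K$ satisfies conditions (a), (b) and (c) of Lemma \ref{conc}.
\end{lemma}

\begin{proof}
Since $E(\bar z)=\overline{E(z)}$, we have $\kappa=4u^2$, where $u(z):=|e^{-z^2}|\re E(z)$. Let $z=x+iy$, and integrate from $0$ to $iy$ and then from $iy$ to $z$. The first segment contributes $i\int_0^ye^{-s^2}ds$, which is purely imaginary. Thus
\[
\re E(z)=\re\int_0^xe^{(s+iy)^2}ds=e^{-y^2}\int_0^xe^{s^2}\cos(2sy)\,ds .
\]
As $|e^{-z^2}|=e^{y^2-x^2}$, it follows that
\[
u(z)=e^{-x^2}\int_0^xe^{s^2}\cos(2sy)\,ds .
\]
In particular $u(1)>0$, and $u$ is odd in $x$. For $x>0$,
\[
|u(z)|\leq\int_0^xe^{x(s-x)}ds\leq\frac1x .
\]
For $x>0$ and $y\neq0$, an integration by parts gives
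\[
|u(z)|\leq\frac{e^{-x^2}}{2|y|}\Big(e^{x^2}+\int_0^x2se^{s^2}ds\Big)\leq\frac1{|y|}.
\]
Hence $u(z)^2\leq1/\max\{x^2,y^2\}\leq2/|z|^2$, which is the stated bound on $\kappa$.

Condition (a) holds with $\rho=2$, and (b) has been shown. Next, $0\leq M(2R)-M(R)\leq16\pi\log2$. This gives (c) if $M(R)\to\infty$. If instead $M$ is bounded, then it has a positive limit, and (c) holds again.
\end{proof}

\begin{proposition}\label{single}
Let $T\in\mathcal B(\cH)$. Assume that for all $\lambda>0$ and $a\in\C$, the operator $A:=E(\lambda(T-a))$ satisfies
\begin{equation}\label{key}
A^2+2A^*A+A^{*2}\geq0 .
\end{equation}
Then $T$ is subnormal. In particular, $T$ is subnormal if and only if all the operators $E(\lambda(T-a))$ are hyponormal.
\end{proposition}

\begin{proof}
Let $Y:=\exp(-\lambda^2(T-a)^2)$. Expanding the square in \eqref{defK}, we find
\[
K(\lambda(T-a))=Y^*(A^2+2A^*A+A^{*2})Y\geq0 .
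\]
Now apply Lemmas \ref{erf} and \ref{conc}. For the last assertion, note that entire functions of a subnormal operator are subnormal, and that the left side of \eqref{key} equals $(A+A^*)^2+[A^*,A]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
$(i)\Rightarrow(ii)\Rightarrow(iii)$: Polynomials in a subnormal tuple are subnormal, hence hyponormal, hence paranormal.

$(iii)\Rightarrow(iv)$: Let $X$ be any polynomial in $\bT$. Every polynomial in $X$ is paranormal, and by norm closure so is every entire function of $X$. Let $A:=E(\lambda(X-a))$ and $B:=I+\epsilon A$ with $\epsilon>0$. Since $B$ is paranormal,
\[
2\|Bh\|^2\leq2\|B^2h\|\,\|h\|\leq\|B^2h\|^2+\|h\|^2 .
\]
Expanding in $\epsilon$, we get
\[
0\leq\|B^2h\|^2-2\|Bh\|^2+\|h\|^2=2\epsilon^2\big(\|Ah\|^2+\re\langle A^2h,h\rangle\big)+O(\epsilon^3).
\]
This proves \eqref{key}, so $X$ is subnormal by Proposition \ref{single}.

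$(iv)\Rightarrow(i)$: This is Proposition \ref{product}.
\end{proof}

\begin{remark}\label{PW}
Here is a second way to deduce from Lemma \ref{erf} that a polynomially hyponormal operator $T$ is subnormal. It replaces Step 2 of Lemma \ref{conc} by Fourier analysis. Fix $h\in\cH$ and put $L(\Phi):=\langle\Phi(T)h,h\rangle$. With $x=\frac{z+w}2$ and $y=\frac{z-w}{2i}$, the function
\[
\varphi(\xi,\eta):=L\big(e^{-i(\xi x+\eta y)}\big)
\]
is entire of exponential type on $\C^2$, by \eqref{cont}. For real $\xi,\eta$ the exponent is $\zeta z-\bar\zeta w$, where $\zeta=-\frac12(\eta+i\xi)$. The operator $A:=e^{\zeta T}$ is hyponormal, so with $g:=A^{-1}h$,
\[
|\varphi(\xi,\eta)|=|\langle Ah,g\rangle|=|\langle h,A^*g\rangle|\leq\|h\|\,\|Ag\|=\|h\|^2 .
\]
By the Paley--Wiener--Schwartz theorem \cite[Chapter VII]{Sch}, an entire function of exponential type that is bounded on $\mathbb R^2$ is the Fourier transform of a compactly supported distribution. Call this distribution $\Lambda$. It has the same moments as $L$, so $L(\Phi)=\Lambda(\Phi(z,\bar z))$ for all $\Phi\in\cE$.

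As in Proposition \ref{single}, $\Lambda(\kappa(\lambda(\,\cdot-a)))\geq0$ for all $\lambda$ and $a$. Integrating in $a$ against a test function $\psi\geq0$ gives $\Lambda(\psi*\mu_\lambda)\geq0$. By \eqref{mass}, $\psi*\mu_\lambda\to\psi$ with all derivatives, uniformly on compact sets. Hence $\Lambda$ is a positive measure. Since $h$ was arbitrary, $P(T)\geq0$ for every polynomial $P$ that is nonnegative on the diagonal, and Step 3 finishes the proof.
\end{remark}

\begin{remark}\label{bergman}
Let $T$ be the unilateral shift with weights $\sqrt x,\sqrt{2/3},\sqrt{3/4},\dots$, where $x=\frac1{2(1-c)}$ and $0<c<1$. This is the Bergman shift with its first weight increased, and it is not subnormal. It is multiplication by $z$ for the norm $\|f\|^2=\frac1\pi\int_{|z|<1}|f|^2dA-c|f(0)|^2$. By Lemma \ref{erf} and bounded convergence,
\[
\langle K(\lambda T+I)1,1\rangle=\frac1\pi\int_{|z|<1}\kappa(\lambda z+1)\,dA-c\,\kappa(1)\longrightarrow-c\,\kappa(1)<0
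\]
as $\lambda\to\infty$. So $E(\lambda T+I)$ is not hyponormal for large $\lambda$, and neither is $p(T)$ for some Taylor polynomial $p$ of $E(\lambda z+1)$. Thus $T$ is not polynomially hyponormal, however small $c$ may be.
\end{remark}

If noncommutative polynomials are allowed in (iii), then commutativity need not be assumed.

\begin{corollary}
Let $\mathfrak A$ be a subalgebra of $\mathcal B(\cH)$ that contains $I$ and consists of paranormal operators. Then $\mathfrak A$ is commutative, and every finite tuple from $\mathfrak A$ is subnormal.
\end{corollary}

\begin{proof}
Commutativity follows from an argument of Le Page \cite{LeP}. We may assume that $\mathfrak A$ is norm closed. The norm of a paranormal operator equals its spectral radius \cite{Fur}. So for $A,B\in\mathfrak A$, the entire function $\zeta\mapsto e^{\zeta A}Be^{-\zeta A}$ is bounded, hence constant, and $AB=BA$. Now apply Theorem \ref{equiv}.
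\end{proof}

\section{Weighted Shifts and the Proof of Theorem \ref{main}}\label{appl}

We first realize $\bT_c$ by means of a signed measure. Let $\sigma$ be normalized surface measure on the unit sphere of $\C^n$. For $F$ continuous on $\C^n$ put
\[
S_F(t):=\int F(\sqrt t\,\xi)\,d\sigma(\xi),\qquad L_c(F):=n\int_1^{1+1/n}S_F(t)\,dt-c\,S_F(1).
\]
Observe that $m_j=n\int_1^{1+1/n}t^jdt-c$. The standard formula for the integrals of monomials over the sphere gives $L_c(z^\alpha\bar z^\beta)=0$ for $\alpha\neq\beta$, and
\[
L_c(|z^\alpha|^2)=\frac{(n-1)!\,\alpha!}{(n-1+|\alpha|)!}\,m_{|\alpha|}.
\]
Since $m_j+c\geq1$, we have $m_j\geq(1-c)(m_j+c)>0$. Also $m_{j+1}\leq2(m_j+c)$, so the weights in \eqref{weights} are bounded. Thus $\langle f,g\rangle:=L_c(f\bar g)$ is an inner product on $\C[z_1,\dots,z_n]$, and $\bT_c$ is unitarily equivalent to multiplication by $(z_1,\dots,z_n)$ on the completion. In particular, $\bT_c$ is commuting.

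It is classical that a hypersurface of degree at most $n-1$ in $\C^n$ is covered by lines. We need a version of this fact that keeps track of volume.

\begin{lemma}\label{lines}
Let $n\geq2$ and $d:=n-1$. Let $\mathcal P_d$ be the space of polynomials on $\C^n=\C^d\times\C$ of degree at most $d$. For every $q$ in a dense subset of $\mathcal P_d$, there are a set $Z\subseteq\C^d\times\C^d$, a $\sigma$-finite positive measure $\omega$ on $Z$, and an integer $N\geq1$ such that\newline
(i) $q(y+\zeta v,\zeta)$ does not depend on $\zeta\in\C$, for each $(y,v)\in Z$;\newline
(ii) for every Borel function $F\geq0$,
\[
N\int_{\C^n}F\,dV=\int_Z\int_\C F(y+\zeta v,\zeta)\,dA(\zeta)\,d\omega(y,v).
\]
\end{lemma}

\begin{proof}
Write the points of $\C^n$ as $(x,\zeta)$. For $q\in\mathcal P_d$ expand
\[
q(y+\zeta v,\zeta)=\sum_{j=0}^db_j(y,v)\zeta^j,\qquad(\nabla_xq)(y+\zeta v,\zeta)=\sum_{j=0}^{d-1}r_j(y,v)\zeta^j,
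\]
where the $r_j$ are row vectors in $\C^d$. Differentiating the first identity in $v$ shows that $\nabla_vb_j=r_{j-1}$ for $1\leq j\leq d$. Let
\[
Z=Z_q:=\{(y,v):b_1=\cdots=b_d=0,\ \det(r_0,\dots,r_{d-1})\neq0\}.
\]
Then (i) holds.

We claim that $Z_q\neq\emptyset$ for a dense set of $q$. For $q_0:=\sum_{j=1}^dx_j\zeta^{j-1}$, the point $(0,0)$ lies in $Z_{q_0}$. By the implicit function theorem, $Z_q\neq\emptyset$ for all $q$ near $q_0$. The set $\{q:Z_q\neq\emptyset\}$ is the projection of a constructible set, so it is constructible by Chevalley's theorem \cite[Theorem 3.16]{Har}. Since it has interior points, it contains a nonempty Zariski open set, and the claim follows. Fix $q$ with $Z\neq\emptyset$.

By the implicit function theorem, $Z$ is locally the graph of a holomorphic map $v=v(y)$. Let $\omega$ be the measure on $Z$ that is Lebesgue measure in each local coordinate $y$, and let $D:=(\partial v_i/\partial y_j)$. Differentiating $q(y+\zeta v(y),\zeta)=q(y,0)$ in $y$, we get
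\[
\Big(\sum_{j=0}^{d-1}r_j\zeta^j\Big)(I+\zeta D)=r_0 .
\]
Hence $r_{j-1}D=-r_j$ for $1\leq j\leq d-1$, and $r_{d-1}D=0$. As $r_0,\dots,r_{d-1}$ is a basis, $D$ is nilpotent. So $\det(I+\zeta D)=1$ for all $\zeta$. This is the Jacobian determinant, in the coordinates $(y,\zeta)$, of the map
\[
\Psi:Z\times\C\to\C^n,\qquad\Psi(y,v,\zeta):=(y+\zeta v,\zeta).
\]
Thus $\Psi$ is a local biholomorphism that locally carries $\omega\times A$ to $V$. The change of variables formula gives
\[
\int_Z\int_\C F\circ\Psi\,dA\,d\omega=\int_{\C^n}F(z)\,\#\Psi^{-1}(z)\,dV(z).
\]

Finally, $Z\times\C$ is a smooth quasi-affine variety of pure dimension $n$, so it is a finite disjoint union of irreducible ones. On each of them $\Psi$ is a dominant regular map. A dominant map between irreducible complex varieties of equal dimension has fibers of constant, finite, positive cardinality outside a proper subvariety of the target \cite[Proposition 7.16]{Har}. So $\#\Psi^{-1}(z)$ equals a constant $N\geq1$ almost everywhere, and (ii) follows.
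\end{proof}

The lemma yields a monotonicity formula.

\begin{proposition}\label{mono}
Let $n\geq2$, let $f$ and $q$ be polynomials with $\deg q\leq n-1$, and let $\phi:\C\to[0,\infty)$ be continuous. If $F:=|f|^2\,(\phi\circ q)$, then $t\mapsto t^{n-1}S_F(t)$ is nondecreasing on $(0,\infty)$.
\end{proposition}

\begin{proof}
Since $S_F(t)$ depends continuously on $q$, we may assume that $q$ is as in Lemma \ref{lines}. Let
\[
J(t):=\int_{|z|^2<t}F\,dV=\frac{\pi^n}{(n-1)!}\int_0^ts^{n-1}S_F(s)\,ds .
\]
It is enough to show that $J$ is convex. Fix $(y,v)\in Z$. Along the corresponding line, $\phi\circ q$ is a nonnegative constant, and we can write
\[
|(y+\zeta v,\zeta)|^2=t_0+\tau|\zeta-\zeta_0|^2,\qquad f(y+\zeta v,\zeta)=\sum_jf_j(\zeta-\zeta_0)^j,
\]
with $t_0\geq0$ and $\tau=1+|v|^2$. The integral of $|f|^2\,dA(\zeta)$ over the part of the line where $|z|^2<t$ is
\[
\pi\sum_j\frac{|f_j|^2}{j+1}\Big(\frac{\max\{t-t_0,0\}}{\tau}\Big)^{j+1},
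\]
which is convex in $t$. By Lemma \ref{lines}(ii), $J$ is an integral of convex functions against a positive measure, so it is convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
(i) There is nothing to prove for $n=1$, so let $n\geq2$. After multiplying $q$ by a positive constant, we may assume that $\|q(\bT_c)\|\leq1$ and that $|q(z)|\leq1$ for $|z|\leq2$. Let $f$ be a polynomial, let $j\geq1$, and put $F:=|f|^2\max\{1-|q|^2,0\}^j$. By Proposition \ref{mono}, for $1\leq t\leq1+\frac1n$ we have
\[
S_F(t)\geq\Big(1+\frac1n\Big)^{1-n}S_F(1)\geq\frac13S_F(1).
\]
Therefore
\[
\langle B_j(q(\bT_c))f,f\rangle=L_c(F)\geq\Big(\frac13-c\Big)S_F(1)\geq0 .
\]
Polynomials are dense, so the one-variable case of \eqref{AA} shows that $q(\bT_c)$ is subnormal.

(ii) By \eqref{khyp}, $\bT_c$ is $k$-hyponormal if and only if $L_c(|F|^2)\geq0$ for all functions
\begin{equation}\label{form}
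F=\sum_{|\beta|\leq k}\bar z^\beta h_\beta(z),\qquad h_\beta\in\C[z_1,\dots,z_n].
\end{equation}
The Legendre polynomials, transferred to $[1,1+\frac1n]$ and made orthonormal for $n\,dt$, have squared values $1,3,5,\dots$ at $t=1$. Since $\sum_{j=0}^k(2j+1)=(k+1)^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{leg}
|P(1)|^2\leq(k+1)^2\,n\int_1^{1+1/n}|P(t)|^2dt\qquad(\deg P\leq k),
\end{equation}
with equality for some $P_*$ with $P_*(1)\neq0$. The function $F:=P_*(|z|^2)$ has the form \eqref{form}, and
\[
L_c(|F|^2)=\Big(\frac1{(k+1)^2}-c\Big)|P_*(1)|^2 .
\]
So $k$-hyponormality forces $c\leq(k+1)^{-2}$.

Conversely, assume that $c\leq(k+1)^{-2}$. Let $F$ be as in \eqref{form} and let $|\xi|=1$. Then $F(\zeta\xi)$ is a linear combination of monomials $\bar\zeta^j\zeta^{j'}$ with $j\leq k$. Grouping these according to $l=j'-j$, we get a finite sum
\[
F(\sqrt t\,e^{i\theta}\xi)=\sum_{l\in\Z}e^{il\theta}\,t^{|l|/2}P_{l,\xi}(t),
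\]
where $\deg P_{l,\xi}\leq k$ because $\min\{j,j'\}\leq k$. Since $\sigma$ is invariant under $\xi\mapsto e^{i\theta}\xi$,
\[
L_c(|F|^2)=\int\sum_l\Big(n\int_1^{1+1/n}t^{|l|}|P_{l,\xi}(t)|^2dt-c\,|P_{l,\xi}(1)|^2\Big)d\sigma(\xi).
\]
Each term is nonnegative, by \eqref{leg} and the fact that $t^{|l|}\geq1$.

(iii) The functional $L_0$ is given by a positive measure with compact support, so $\bT_0$ is subnormal. If $c>0$, then by (ii) $\bT_c$ is not $k$-hyponormal for large $k$.
\end{proof}

\begin{remark}
For $n\geq2$, the space on the unit ball with reproducing kernel $(1-\langle z,w\rangle)^{-(n-1)}$ has $\|f\|^2=L(|f|^2)$ for polynomials $f$, where
\[
L(F):=\frac1{n-1}\,\frac{d}{dt}\big[t^{n-1}S_F(t)\big]\Big|_{t=1}.
\]
By Proposition \ref{mono} and \eqref{AA}, multiplication by any polynomial of degree at most $n-1$ is subnormal on this space. Yet the coordinate multipliers are not even $1$-hyponormal as a tuple, since $L\big((|z|^2-\frac n{n-1})^2\big)=-(n-1)^{-2}$. For $n=2$ this is the Drury--Arveson space \cite{Arv}. There the subnormality of each coordinate multiplier is well known, and unitary invariance extends it to linear combinations. So we claim no novelty for the bare failure of $H(1,\infty)$ for pairs.
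\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
If $d=\infty$, then $H(d,k)$ implies condition (ii) of Theorem \ref{equiv}. If $k=\infty$ and $d\geq n$, then $H(d,k)$ implies condition (iv). In both cases $\bT$ is subnormal.

Two cases remain. If $k=\infty$ and $d\leq n-1$, then by Theorem \ref{example} every $\bT_c$ with $0<c\leq\frac13$ has property $H(d,\infty)$ and is not subnormal. If $d$ and $k$ are both finite, take $c:=(dk+1)^{-2}$. Then $\bT_c$ is $dk$-hyponormal, so it has property $H(d,k)$, and again it is not subnormal.
\end{proof}

\end{document}
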